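# A short proof of the pointlike limit for the one-dimensional NLS with concentrated nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapuoti, Finco, Noja and Teta proved that solutions of the one-dimensional NLS with a spatially concentrating nonlinearity converge in $C([0,T];H^1)$ to the solution of the NLS with point nonlinearities. We give a one-page proof. One application of Fatou's lemma to Duhamel's formula gives pointwise convergence, and the conservation laws turn this into $H^1$ convergence. No remainder estimates or $L^2$ estimates are needed. The proof also removes the moment condition on the profiles. On the lifespan of the limit solution, it needs no restriction on signs or powers.

## 1. The theorem

Fix distinct points $y_1,\dots,y_N\in\mathbb R$, exponents $\mu_k>0$, real profiles $V_k\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$, and $\psi_0\in H^1(\mathbb R)$. Put $f_k(w)=|w|^{2\mu_k}w$. Throughout, $\|\cdot\|$ is the $H^1$ norm:
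$$\|u\|^2=\int_{\mathbb R}\big(|u|^2+|u'|^2\big)\,dx,\qquad\text{so that}\qquad \sup|u|\le\|u\|.$$

For $\varepsilon>0$ consider
$$i\partial_t\psi^\varepsilon=-\partial_x^2\psi^\varepsilon+\sum_{k=1}^N\frac1\varepsilon V_k\Big(\frac{x-y_k}{\varepsilon}\Big)f_k(\psi^\varepsilon),\qquad \psi^\varepsilon(0)=\psi_0 .$$
Let $K(r,x)=(4\pi i r)^{-1/2}e^{ix^2/4r}$ be the free kernel. Let $v(t)=e^{it\partial_x^2}\psi_0$. Since $v\in C(\mathbb R;H^1)$, it is continuous in $(t,x)$. After the substitution $y=y_k+\varepsilon z$, Duhamel's formula reads
$$\psi^\varepsilon(t,x)=v(t,x)-i\sum_k\int_0^t\!\!\int_{\mathbb R}V_k(z)\,K(r,x-y_k-\varepsilon z)\,f_k\big(\psi^\varepsilon(t-r,y_k+\varepsilon z)\big)\,dz\,dr. \tag{1}$$

At $\varepsilon=0$, equation (1) is the integral equation that defines the NLS with point nonlinearities of strengths $\alpha_k=\int V_k$ at the points $y_k$. We write $\psi=\psi^0$. A *solution* is a continuous $H^1$-valued function of $t$ satisfying (1). Both sides of (1) are then continuous in $x$, so (1) holds at every point.

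**Background.** We use the standard well-posedness theory on which the original paper [CFNT] also relies. See [Caz] for $\varepsilon>0$ and [AT] for $\varepsilon=0$.

* For each $\varepsilon\ge0$ there is a unique maximal solution, defined on an interval $[0,T_\varepsilon)$. If $\varepsilon>0$ and $T_\varepsilon<\infty$, then $\|\psi^\varepsilon(t)\|\to\infty$ as $t\uparrow T_\varepsilon$.
* For each $\varepsilon\ge0$, mass and energy are conserved. Adding the two laws gives
$$\|\psi^\varepsilon(t)\|^2+P_\varepsilon(\psi^\varepsilon(t))=\|\psi_0\|^2+P_\varepsilon(\psi_0), \tag{2}$$
where
$$P_\varepsilon(u)=\sum_k\frac1{\mu_k+1}\int_{\mathbb R}V_k(z)\,|u(y_k+\varepsilon z)|^{2\mu_k+2}\,dz .$$

These facts concern one value of $\varepsilon$ at a time. We quote no estimate that is uniform in $\varepsilon$.

**Theorem.** *Let $0<T<T_0$. Then $T_\varepsilon>T$ for all small $\varepsilon>0$, and*
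$$\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\|\psi^\varepsilon(t)-\psi(t)\|=0 .$$

The main theorem of [CFNT], Theorem 1 there, assumes in addition that $\int|z|\,|V_k(z)|\,dz<\infty$ and that, for each $k$, either $V_k\ge0$ or $\mu_k<1$. In that setting the solutions are global, so $T$ is arbitrary. The theorem above therefore contains it in full.

## 2. Previous proofs and what is new

The original proof [CFNT] has four stages:

1. An $H^1$ bound uniform in $\varepsilon$, from the Gagliardo–Nirenberg inequality. This uses the conditions on signs and powers.
2. Convergence at the points $y_k$, from Hölder estimates on two remainders and the theory of Abel integral inequalities. This uses the moment condition.
3. Convergence in $L^2$, from estimates on two further remainders and an $L^2$ bound for the Duhamel integral of a point source.
4. Passage to $H^1$ by weak convergence and conservation of energy.

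To my knowledge this is still the only published proof at that level of generality; see [T] for a survey. Later papers treat related problems that are harder in other respects.

* Harrop-Griffiths, Killip and Vişan [HKV1] prove $H^1$ convergence for the defocusing cubic equation with a mollified, possibly infinite, positive measure as coefficient. Chen and Huang [CH] adapt the method to hypersurfaces. The scheme consists of uniform energy bounds, convergence in a weaker topology, a uniqueness estimate, and the conservation laws.
* For $N=1$, $\mu_1=1$ and $V_1\in L^1$ with positive integral, [HKV2] proves $L^2$ convergence for $L^2$ data, uniformly over all time. The proof uses Strichartz estimates, a separate lemma on the error term, Littlewood–Paley projections, a stopping time, induction over time intervals, and conservation of mass.

**What is new** is Step 1 below. We do not estimate $\psi^\varepsilon-\psi$ at fixed $\varepsilon$. We take the upper limit first, along all sequences $(\varepsilon_n,t_n,x_n)\to(0,t,x)$, and obtain a single number $D$. The remainders disappear in this limit, and Fatou's lemma gives $D\le D/2$. The only properties of the kernel used are its continuity and the identity $|K(r,x)|=(4\pi r)^{-1/2}$.

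This step replaces stages 2 and 3. A stopping time replaces stage 1. We keep stage 4, and run it along moving times $t_n$ to get uniformity in $t$.

The proof is also shorter than a compactness argument. That would require equicontinuity, the Arzelà–Ascoli theorem, identification of the limit, and a uniqueness estimate. Step 1 does the work of all four and is about as long as the uniqueness estimate alone.

The auxiliary devices are known. Upper limits along moving points are modelled on the half-relaxed limits of Barles and Perthame [BP]. The exponential weight is Bielecki's [B]. A stopping time is used for this problem in [HKV2]. Step 2 is the Radon–Riesz argument, as in [CFNT] and [CH].

## 3. Proof of the theorem

Fix $R>\max_{[0,T]}\|\psi(t)\|$. For $\varepsilon>0$, let $\tau_\varepsilon$ be the largest time in $[0,T]$ such that $\psi^\varepsilon$ exists and satisfies $\|\psi^\varepsilon(t)\|\le R$ on $[0,\tau_\varepsilon]$. By continuity and the blow-up alternative, this time is well defined, and
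$$\tau_\varepsilon=T\qquad\text{or}\qquad\|\psi^\varepsilon(\tau_\varepsilon)\|=R. \tag{3}$$

We have $|\psi|\le R$ up to time $T$, and $|\psi^\varepsilon|\le R$ up to time $\tau_\varepsilon$. Let $L$ be a common Lipschitz constant of the $f_k$ on the disc $|w|\le R$. Put $A=\sum_k\int|V_k|$, and fix $\lambda>(LA)^2$.

### Step 1. Pointwise convergence

Call a sequence $(\varepsilon_n,t_n,x_n)$ *admissible* if $\varepsilon_n>0$, $0\le t_n\le\tau_{\varepsilon_n}$, and it converges to a point $(0,t,x)$ with $x\in\mathbb R$. Define
$$D=\sup\Big\{e^{-\lambda t}\limsup_{n\to\infty}\big|\psi^{\varepsilon_n}(t_n,x_n)-\psi(t,x)\big|\Big\},$$
where the supremum is over all admissible sequences. Then $0\le D\le2R$. We claim that $D=0$.

Fix an admissible sequence. For $0<r<T$ and $z\in\mathbb R$, set
$$\begin{aligned}
g_{k,n}(r,z)&=K(r,x_n-y_k-\varepsilon_nz)\,f_k\big(\psi^{\varepsilon_n}(t_n-r,y_k+\varepsilon_nz)\big)&&\text{if } r<t_n,\\
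g_k(r,z)&=K(r,x-y_k)\,f_k\big(\psi(t-r,y_k)\big)&&\text{if } r<t,
\end{aligned}$$
and let each function be zero otherwise. By (1),
$$\big|\psi^{\varepsilon_n}(t_n,x_n)-\psi(t,x)\big|\le|v(t_n,x_n)-v(t,x)|+\sum_k\int_0^T\!\!\int_{\mathbb R}|V_k(z)|\,|g_{k,n}-g_k|\,dz\,dr. \tag{4}$$
The first term on the right tends to zero.

Now fix $(r,z)$. If $r>t$, then $g_{k,n}=g_k=0$ for large $n$. If $r<t$, then the sequence
$$(\varepsilon_n,\ t_n-r,\ y_k+\varepsilon_nz)\longrightarrow(0,\ t-r,\ y_k)$$
is again admissible, after finitely many terms are dropped. Moreover, $K(r,x_n-y_k-\varepsilon_nz)\to K(r,x-y_k)$. The definitions of $L$ and $D$ therefore give
$$\limsup_{n\to\infty}|g_{k,n}(r,z)-g_k(r,z)|\le\frac{LD\,e^{\lambda(t-r)}}{\sqrt{4\pi r}} .$$

The integrands in (4) are bounded by the integrable function $2LR\,|V_k(z)|\,(4\pi r)^{-1/2}$. So Fatou's lemma for upper limits applies, and yields
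$$e^{-\lambda t}\limsup_{n\to\infty}\big|\psi^{\varepsilon_n}(t_n,x_n)-\psi(t,x)\big|\le LAD\int_0^\infty\frac{e^{-\lambda r}}{\sqrt{4\pi r}}\,dr=\frac{LA}{2\sqrt\lambda}\,D\le\frac D2 .$$
Taking the supremum gives $D\le D/2$. Hence $D=0$.

### Step 2. Convergence in $H^1$

Let $\varepsilon_n\to0^+$ and $t_n\to t$, with $0\le t_n\le\tau_{\varepsilon_n}$. Put $u_n=\psi^{\varepsilon_n}(t_n)$ and $u=\psi(t)$. Then $|u_n|\le R$. By Step 1, for all $x,z\in\mathbb R$,
$$u_n(x)\to u(x),\qquad u_n(y_k+\varepsilon_nz)\to u(y_k).$$
Dominated convergence gives $P_{\varepsilon_n}(u_n)\to P_0(u)$ and $P_{\varepsilon_n}(\psi_0)\to P_0(\psi_0)$. Hence, by (2),
$$\|u_n\|^2=\|\psi_0\|^2+P_{\varepsilon_n}(\psi_0)-P_{\varepsilon_n}(u_n)\ \longrightarrow\ \|\psi_0\|^2+P_0(\psi_0)-P_0(u)=\|u\|^2 .$$

Dominated convergence also gives $u_n\to u$ as distributions. Since $\|u_n\|\le R$, it follows that $u_n\rightharpoonup u$ weakly in $H^1$. Therefore
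$$\|u_n-u\|^2=\|u_n\|^2-2\operatorname{Re}\langle u_n,u\rangle_{H^1}+\|u\|^2\longrightarrow0 .$$
As $\psi(t_n)\to u$ in $H^1$, we obtain $\|\psi^{\varepsilon_n}(t_n)-\psi(t_n)\|\to0$.

Every sequence in $[0,T]$ has a convergent subsequence, so this proves
$$\sup_{0\le t\le\tau_\varepsilon}\|\psi^\varepsilon(t)-\psi(t)\|\longrightarrow0\qquad(\varepsilon\to0).$$
In particular, $\|\psi^\varepsilon(\tau_\varepsilon)\|<R$ for small $\varepsilon$. For such $\varepsilon$, (3) gives $\tau_\varepsilon=T$, and the theorem follows. $\qquad\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**1. Scope.** Remark 2.2 of [CFNT] asks whether the restriction $\mu<1$ in their uniform $H^1$ bound is optimal for a single sign-changing profile with $\int V>0$. In this case the limit solution is global for every $\mu>0$ [AT]. So on each bounded time interval, the uniform bound (for small $\varepsilon$) and the $H^1$ convergence hold for every $\mu>0$.

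We do not claim a bound that is uniform over all time. Nor does the argument give the rates in weaker norms that [CFNT] obtains as intermediate results. Their main theorem asserts no rate.

**2. The facts quoted for $\varepsilon=0$ do not contain the difficulty.** The same argument proves the conservation law (2) for $\psi$ and its continuity in $H^1$.

Assume the background facts only for $\varepsilon>0$. Let $\psi$ be any bounded continuous function on $[0,T]\times\mathbb R$ satisfying (1) with $\varepsilon=0$. Put
$$h(t)=\|\psi_0\|^2+P_0(\psi_0)-P_0(\psi(t)),$$
and choose $R>\sup|\psi|$ with $R^2>\max h$.

Step 1 is unchanged. Step 2 gives $\psi(t)\in H^1$, $u_n\rightharpoonup\psi(t)$ and $\|u_n\|^2\to h(t)<R^2$. Taking $t_n=\tau_{\varepsilon_n}$ along convergent subsequences, we see from (3) that $\tau_\varepsilon=T$ for small $\varepsilon$. Taking $t_n=t$ then gives $\|\psi(t)\|^2\le h(t)$, which is (2) with "$\le$".

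By the group property of $e^{it\partial_x^2}$ on $H^{-1}$, the function $s\mapsto\overline{\psi(t-s)}$ solves the limit equation on $[0,t]$ with datum $\overline{\psi(t)}$. Applying the inequality to this solution gives "$\ge$". This use of time reversal is standard; compare [CH, §3].

Step 2 now shows that $\psi^{\varepsilon_n}(t_n)\to\psi(t)$ in $H^1$ whenever $\varepsilon_n\to0^+$ and $t_n\to t$. In particular, $\psi^\varepsilon(s)\to\psi(s)$ for each fixed $s$. Given $t_n\to t$, we may thus choose $\varepsilon_n\to0^+$ with $\|\psi^{\varepsilon_n}(t_n)-\psi(t_n)\|\to0$. It follows that $\psi(t_n)\to\psi(t)$ in $H^1$.
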